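# A short proof that Aut(T_d) has minimal Cayley–Abels degree d

Claude

*Autonomous unpublished manuscript*

**Abstract.** Árnadóttir, Lederle and Möller proved that the smallest degree of a Cayley–Abels graph for the automorphism group of the $d$-regular tree is $d$. We give a short elementary proof that treats all $d\ge 2$ together. The same argument proves their conjecture for biregular trees.

## 1. Introduction

A *Cayley–Abels graph* for a totally disconnected, locally compact group $G$ is a connected, locally finite simple graph on which $G$ acts vertex-transitively with compact open vertex stabilizers. The least degree of such a graph is denoted by $\operatorname{md}(G)$. Groups of tree automorphisms carry the usual topology, in which the pointwise stabilizers of finite sets form a neighbourhood basis of the identity.

**Theorem 1** (Árnadóttir–Lederle–Möller [1]). *For every $d\ge2$, the $d$-regular tree $T_d$ satisfies $\operatorname{md}(\operatorname{Aut}(T_d))=d$.*

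### Previous work

The only proof I know of is the one in [1]. It has two parts.

- For $d\ge3$ with $d\neq5$, it uses a Jordan–Hölder theorem for profinite groups and the *local simple content*, refining an argument of Caprace, Reid and Willis [2, Proposition 4.6].
- For $d=5$ that method fails, because $A_4$ is not simple. This case takes a separate argument with eight claims [1, Section 6]. It uses a result of Trofimov on local actions, a rigidity lemma for tree actions, the classification of the non-compact open subgroups of $\operatorname{Aut}(T_5)$, unimodularity, and an analysis of three translation axes.

For the biregular tree $T_{d,d'}$, let $\operatorname{Aut}^+(T_{d,d'})$ be the group of automorphisms preserving each class of the bipartition. If $d\ne d'$, this is the full automorphism group. The line graph of the tree gives
$$\operatorname{md}(\operatorname{Aut}^+(T_{d,d'}))\le d+d'-2$$
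[1, Example 4.6]. In [1], equality is conjectured for $d\neq d'$, and the value for $d=d'$ is left open. (The introduction of the arXiv version misprints $-2$ as $+2$ in both the bound and the conjecture.)

### What is new

We prove the following theorem directly, using no result of [1] and none of the tools listed above.

**Theorem 2.** *For all integers $p\ge q\ge1$,*
$$\operatorname{md}\big(\operatorname{Aut}^+(T_{p+1,q+1})\big)=p+q .$$

Subdividing every edge of $T_d$ identifies the topological groups $\operatorname{Aut}(T_d)$ and $\operatorname{Aut}^+(T_{d,2})$. So **Theorem 1 is the case $p=d-1$, $q=1$**. The other cases prove the conjecture and give $\operatorname{md}(\operatorname{Aut}^+(T_d))=2d-2$.

Here is the plan for $q=1$. Suppose a Cayley–Abels graph has degree at most $p$. Let $k_1\ge k_2\ge\cdots$ be the orbit sizes of a vertex stabilizer on the neighbours of that vertex. We show that there are at least two orbits, and that
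$$k_1k_2\ge p,\qquad k_1\ge p-1 .$$
If $k_2=1$, the first inequality gives $k_1+k_2\ge p+1$. If $k_2\ge2$, the second does. Either way we have a contradiction.

The product inequality is the new ingredient. For example, the difficult configuration in [1, Section 6] has $p=4$ and orbits of sizes $3$ and $1$. It is excluded here because $3\cdot1<4$.

## 2. Four standard facts

Fix $p\ge q\ge 1$, and put $T=T_{p+1,q+1}$ and $G=\operatorname{Aut}^+(T)$. The group $G$ is transitive on the edges and on each class of the bipartition. Each vertex stabilizer $G_v$ is compact and open, and is transitive on every sphere centred at $v$. We write $[u,v]$ for the path from $u$ to $v$. For $g\in G$ the path $[v,gv]$ has even length, so its midpoint is a vertex.

**(A)** *Each $g\in G$ either fixes a vertex or translates a bi-infinite path, its axis, by a positive even distance* [5, Proposition 3.2].

We call $g$ *elliptic* or *hyperbolic* accordingly. If $g$ is hyperbolic, then $\operatorname{dist}(v,g^nv)\ge2n$ for every vertex $v$ and every $n\ge1$.

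**(B)** *A compact subgroup of $G$ fixes a vertex.*

It preserves the centre of the finite subtree spanned by one of its orbits. This centre is a vertex or an edge, and $G$ inverts no edge.

**(C)** *If $g\in G$ fixes a vertex $u$, then for every vertex $v$ the midpoint of $[v,gv]$ lies on $[v,u]$ and is fixed by $g$.*

Indeed, $g$ maps $[u,v]$ onto $[u,gv]$, so it fixes their common initial segment. The last vertex of that segment is the midpoint.

**(D)** *For $p\ge3$, every proper subgroup of the alternating group $A_p$ has index at least $p-1$.*

For $p\ne4$ the group is simple, so a proper subgroup of index $m$ gives $p!/2\le m!$, whence $m\ge p$. The group $A_4$ is generated by $3$-cycles, so it has no subgroup of index $2$.

## 3. Proof of Theorems 1 and 2

The line graph of $T$ is a Cayley–Abels graph for $G$ of degree $p+q$. Now let $\Gamma$ be any Cayley–Abels graph for $G$, of degree $k$. We must show that $k\ge p+q$.

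Fix a vertex $x$ of $\Gamma$ and put $B=G_x$. By (B), $B$ fixes a vertex $v$ of $T$. The index $c=[G_v:B]$ is finite, since $B$ is open and $G_v$ is compact.

Let
$$S=\{s\in G: sx\text{ is adjacent to }x\}.$$
Choose $s_1,\dots,s_r\in S$ such that the vertices $s_ix$ represent the distinct $B$-orbits on the neighbours of $x$. Number them so that the orbit sizes $k_i=|Bs_ix|$ satisfy $k_1\ge\dots\ge k_r$. Then $k=k_1+\dots+k_r$ and $S=\bigcup_i Bs_iB$. Since $\Gamma$ is connected,
$$G=\langle B,s_1,\dots,s_r\rangle .$$
In particular $r\ge1$.

For $g\in G$ put $w(g)=|Bgx|$, the number of left cosets of $B$ in $BgB$. If $BgB=\bigcup_i g_iB$ and $BhB=\bigcup_j h_jB$, then $BghB\subseteq\bigcup_{i,j}g_ih_jB$. Hence
$$w(gh)\le w(g)\,w(h). \tag{1}$$

A sphere of radius $2m$ in $T$ has at least $(pq)^m$ vertices. So by (A), every hyperbolic $g$ satisfies
$$(pq)^n\le |G_v\,g^nv|\le c\,|Bg^nv|\le c\,w(g^n)\qquad(n\ge1). \tag{2}$$
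The last inequality holds because $hx\mapsto hv$ is a well-defined map that sends $Bg^nx$ onto $Bg^nv$.

**Lemma 3.** *Either $k\ge pq+1$, or $r\ge2$ and $k_1k_2\ge pq$.*

*Proof.* Suppose first that some $s\in S$ is hyperbolic. Then $s^2\notin B$, so the walk $x,sx,\dots,s^nx$ in $\Gamma$ never backtracks. Its images under $B$ are also non-backtracking walks of length $n$ starting at $x$. Therefore
$$w(s^n)\le k(k-1)^{n-1}. \tag{3}$$
Comparing with (2) and letting $n\to\infty$ gives $k-1\ge pq$.

Suppose now that every element of $S$ is elliptic. Let $m_i$ be the midpoint of $[v,s_iv]$. For each $b\in B$, the element $s_ib$ lies in $S$ and sends $v$ to $s_iv$, so it fixes $m_i$ by (C). Thus both $s_i$ and $B$ fix $m_i$.

Choose $i$ with $m_i$ farthest from $v$. Since $G$ fixes no vertex, some $s_j$ moves $m_i$. Necessarily $j\ne i$.

We claim that $s_is_j$ is hyperbolic. Otherwise it fixes a vertex $z$, so $s_jz=s_i^{-1}z$. By (C), the midpoint $u$ of $[z,s_jz]$ is then fixed by both $s_j$ and $s_i$. By (C) again, $m_i$ and $m_j$ lie on $[v,u]$, and the choice of $i$ gives $m_i\in[m_j,u]$. But $s_j$ fixes $m_j$ and $u$, so it fixes $m_i$. This contradiction proves the claim.

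Now (1) and (2), applied to $s_is_j$, give $(pq)^n\le c\,(k_ik_j)^n$ for all $n$. Hence $pq\le k_ik_j\le k_1k_2$. ∎

**Lemma 4.** $k_1\ge p-1$.

*Proof.* We may assume $p\ge3$. As $B$ is open, it contains the pointwise stabilizer of a ball centred at $v$. Take a vertex of degree $p+1$ outside this ball. The $p$ branches at that vertex pointing away from $v$ are isomorphic rooted trees. Identify them with one fixed rooted tree, and let $A\cong A_p$ permute these copies while fixing the rest of $T$. Then $A\le B$.

Every branch contains vertices of the orbit $Gv$, so $A$ moves some vertex $gv$. Since $G_{gx}=gBg^{-1}$ fixes $gv$, the group $A$ also moves $gx$. But $A$ fixes $x$ and $\Gamma$ is connected. So there are adjacent vertices $y,z$ of $\Gamma$ such that $A$ fixes $y$ and moves $z$. By vertex-transitivity and (D),
$$k_1\ge|G_yz|\ge|Az|\ge p-1 .\qquad ∎$$

**Conclusion.** If $k\ge pq+1$, then $k\ge p+q$, because $(p-1)(q-1)\ge0$.

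Otherwise Lemma 3 gives $k_1^2\ge k_1k_2\ge pq\ge q^2$, so $k_1\ge q$. Together with Lemma 4 this yields $(k_1-p+1)(k_1-q)\ge0$. Therefore
$$k_1k\ \ge\ k_1^2+k_1k_2\ >\ k_1^2+(p-1)q\ \ge\ k_1(p+q-1),$$
and again $k\ge p+q$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Two by-products

Theorems E and F of [1] also determine the minimal degree of end stabilizers, using the modular function. These values follow from the same count of walks.

**Proposition 5** ([1, Corollary 4.5]). *Let $H$ be the stabilizer in $G$ of an end $\omega$ of $T$. Then $\operatorname{md}(H)=pq+1$. In particular, $\operatorname{md}(\operatorname{Aut}(T_d)_\omega)=d$.*

*Proof.* Call the neighbour of a vertex in the direction of $\omega$ its *parent*. The group $H$ is transitive on each class of the bipartition. Joining every vertex of one class to its grandparent gives a Cayley–Abels graph for $H$ of degree $pq+1$.

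Given any Cayley–Abels graph for $H$, of degree $k$, define $B$, $S$, $s_i$ and $w$ as in Section 3. By (B), the group $B$ fixes a vertex, and hence fixes pointwise a ray towards $\omega$. Each elliptic element of $H$ also fixes such a ray. Finitely many such rays have a common vertex, whereas $H=\langle B,s_1,\dots,s_r\rangle$ fixes no vertex. So some $s\in S$ is hyperbolic.

Since $s$ fixes $\omega$, this end is an end of its axis. As $S=S^{-1}$, we may assume that $s$ translates away from $\omega$. Choose $v$ on the axis, far enough towards $\omega$ to be fixed by $B$. The group $H_v$ is transitive on the $(pq)^m$ descendants of $v$ at depth $2m$, so $|H_vs^nv|\ge(pq)^n$. As in (2) and (3),
$$(pq)^n\le[H_v:B]\,w(s^n)\le[H_v:B]\,k(k-1)^{n-1}$$
for all $n\ge1$. Hence $k\ge pq+1$. ∎

When $p=q$, Lemma 4 is not needed, and the result extends to other groups.

**Proposition 6.** *Let $q\ge1$, and let $L\le\operatorname{Aut}^+(T_{q+1})$ be a closed subgroup in which each vertex stabilizer $L_v$ is transitive on every sphere centred at $v$. Then $\operatorname{md}(L)=2q$.*

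*Proof.* Adjacent edges lie in the same $L$-orbit. So $L$ is edge-transitive and fixes no vertex, and the line graph gives $\operatorname{md}(L)\le2q$. The proofs of (1), (2) and Lemma 3 apply unchanged to $L$, with $p=q$. They give either $k\ge q^2+1\ge2q$ or $k\ge k_1+k_2\ge2\sqrt{k_1k_2}\ge2q$. ∎

## 5. Sources of the ideas

The growth rate $\lim_n w(g^n)^{1/n}$ is Willis's scale [6], by a formula of Möller [3, Corollary 7.8]. Thus (2) is an elementary form of the known lower bound for the scale of a translation.

The midpoint argument in Lemma 3 is a version of Serre's fixed-point lemma [4, §I.6.5]. A hyperbolic product of two elliptic generators also appears in Claim 4 of the proof of [1, Theorem 6.1].

Lemma 4 adapts the connectivity argument behind [2, Proposition 4.6] and [1, Theorem 5.5], with a single finite subgroup in place of a composition series.

## References

Numbering in [1] refers to the arXiv version.

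1. A. S. Árnadóttir, W. Lederle and R. G. Möller, *Cayley–Abels graphs and invariants of totally disconnected, locally compact groups*, J. Aust. Math. Soc. **114** (2023), 145–177. arXiv:2105.12630.
2. P.-E. Caprace, C. D. Reid and G. A. Willis, *Locally normal subgroups of totally disconnected groups. Part II: Compactly generated simple groups*, Forum Math. Sigma **5** (2017), e12.
3. R. G. Möller, *Structure theory of totally disconnected locally compact groups via graphs and permutations*, Canad. J. Math. **54** (2002), 795–827.
4. J.-P. Serre, *Trees*, Springer, 1980.
5. J. Tits, *Sur le groupe des automorphismes d'un arbre*, in: Essays on Topology and Related Topics, Springer, 1970, 188–211.
6. G. A. Willis, *The structure of totally disconnected, locally compact groups*, Math. Ann. **300** (1994), 341–363.
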